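# A short proof of Beraha's conjecture: real chromatic roots of plane triangulations are dense in [3, 4]

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mactabi recently proved that every noninteger Beraha number is an accumulation point of real chromatic roots of simple plane triangulations. We give a short elementary proof by showing that these roots are dense in $[3,4]$. We also show that $(5+\sqrt5)/2$ is the only point of $(3,4)$ at which the chromatic polynomial of every plane triangulation is positive. This proves a conjecture of Perrett and Thomassen.

## 1. Introduction

Write $\chi_G(q)$ for the chromatic polynomial of a graph $G$. A *triangulation* is a simple plane graph in which every face is a triangle. The *Beraha numbers* are $B_\ell=4\cos^2(\pi/\ell)$ for $\ell\ge2$. The integer ones, $0,1,2,3$, are roots of $\chi_{K_4}$. The others are $B_5=(3+\sqrt5)/2$ and the numbers $B_\ell$ with $\ell\ge7$, which lie in $(3,4)$. Among the latter is $B_{10}=(5+\sqrt5)/2$.

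Beraha's conjecture, in the form stated in [3, Conjecture 1.3], is settled by the following theorem.

**Theorem 1** (Mactabi [4, Theorem 1.1]). *Let $\ell=5$ or $\ell\ge7$. For every $\varepsilon>0$, some triangulation has a real chromatic root in $(B_\ell-\varepsilon,B_\ell+\varepsilon)\setminus\{B_\ell\}$.*

### Previous work

The proof in [4] is the only one I know of. It analyses transfer matrices whose width grows with $\ell$. It uses Temperley–Lieb modules at roots of unity and the inertia of their Gram forms, treats odd and even $\ell$ separately, and needs computer certificates for $\ell=7,8,9,10$.

Royle [6] proved that real chromatic roots of triangulations approach $4$. For general planar graphs, Thomassen [8] proved that real chromatic roots are dense in $[32/27,3]$ and conjectured that they are dense in $[3,4]$. Perrett and Thomassen [5] proved this outside a small interval around $B_{10}$, approximately $(3.618032,\,3.618356)$. Their graphs are not triangulations.

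That gap is related to Tutte's theorem [9] that $\chi_G(B_{10})>0$ for every triangulation $G$. Perrett and Thomassen conjectured that $B_{10}$ is the only number below $4$ at which the chromatic polynomial of every planar graph is positive.

### What is new

**Theorem 2.**

1. *Every nonempty open subinterval of $(3,4)$ contains a chromatic root of a triangulation.*
2. *For every $q\in(3,4)$ with $q\ne B_{10}$, some triangulation $G$ has $\chi_G(q)<0$.*

Part 1 gives Theorem 1 for all $\ell\ge7$ at once, with roots on both sides of $B_\ell$. The remaining case $\ell=5$ is the classical example of the bipyramids. Part 1 also closes the gap in Thomassen's density conjecture.

Part 2 proves the Perrett–Thomassen conjecture, since at each $q\le3$ one of $K_1,\dots,K_4$ has a nonpositive chromatic polynomial. By Tutte's theorem, the exception in part 2 is necessary.

The proof attaches three numbers to each triangulated quadrilateral. They multiply when quadrilaterals are glued side by side, and the chromatic polynomial of the closed-up graph is a linear combination of them with exactly one negative coefficient. We find one quadrilateral in which the negative term dominates and another in which a positive term dominates. Mixing the two in the right proportion puts a sign change in any prescribed interval.

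**Credit.** The calculus of triples in Lemma 3, and the construction in Lemma 4 for $q>B_{10}$, come from [4, Section 2]. Decomposing colourings along a 4-cycle goes back to Birkhoff and Lewis [2]. The new steps are the case $q<B_{10}$ of Lemma 4 and, chiefly, the mixing argument of Section 4, which replaces Sections 3–10 of [4]. That roots appear where two dominant terms balance is the principle of Beraha, Kahane and Weiss [1]. Varying two integer parameters to obtain density is in the spirit of [5, 7, 8]. All proofs are given in full, and none relies on a cited result.

## 2. Tiles and their triples

A *tile* is a simple plane graph with the following properties:

- its outer face is bounded by a 4-cycle, labelled $W,N,E,S$ clockwise;
- all its other faces are triangles;
- neither $WE$ nor $NS$ is an edge.

We use four constructions.

- The *fan* $F_k$, for $k\ge2$, consists of a path with $k$ edges from $W$ to $E$, with every vertex of the path joined to both $N$ and $S$.
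- The *product* $DD'$ of two tiles is obtained by identifying the path $NES$ of $D$ with the path $NWS$ of $D'$.
- The *rotation* $\rho D$ is obtained by moving the four labels one step around the outer cycle.
- The *closure* $\widehat D$ is obtained by adding the edge $WE$ in the outer face.

Fans, products and rotations are tiles, and closures are triangulations. No multiple edges arise, because tiles contain neither $NS$ nor $WE$.

Throughout, triples are multiplied coordinatewise, and
$$a=q-2,\qquad b=q-3,\qquad \kappa=a-\frac1a .$$

**Lemma 3.** *One can assign to each tile $D$ a triple $\lambda(D)=(x,y,z)$ of real polynomials in $q$ such that:*

(a) $\lambda(DD')=\lambda(D)\lambda(D')$ *and* $\lambda(F_k)=((-1)^k,\,b^k,\,a^k)$.

(b) $\chi_{\widehat D}(q)/q=-(q^2-3q+1)\,x+(q-1)b\,y+a\,z$.

(c) *$z$ is not the zero polynomial, and $\deg x<\deg z$.*

(d) *For $q>2$ we have $\lambda(\rho D)=R\lambda(D)$, where $R$ is the linear map*
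$$R(x,y,z)=\Big(\frac{z-x}{a+1}-\frac{y-x}{a}\Big)(1,1,1)+\Big(0,\ y-x,\ \kappa x+\frac{a+1}{a}\,y\Big).$$

*Proof.* Let $q\ge4$ be an integer, and fix a proper $q$-colouring $c$ of the outer cycle of $D$. By inclusion–exclusion, the number of extensions of $c$ to a proper colouring of $D$ is
$$\sum_A(-1)^{|A|}q^{\nu(A)}.$$
Here $A$ runs over the sets of inner edges that connect no two outer vertices of different colours, and $\nu(A)$ is the number of components of $(V(D),A)$ that contain no outer vertex.

Such a set $A$ connects no two consecutive outer vertices. So it cannot connect both $W$ to $E$ and $N$ to $S$, because by planarity the two paths would meet. Hence the number of extensions is
$$\alpha\,[c_W=c_E]+\beta\,[c_N=c_S]+\gamma, \tag{1}$$
where brackets denote indicators. The polynomials $\alpha,\beta,\gamma$ are the sums of $(-1)^{|A|}q^{\nu(A)}$ over the sets $A$ that connect, among the outer vertices, only $W$ and $E$, only $N$ and $S$, and no pair, respectively. Define
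$$x=\alpha,\qquad y=\alpha+a\gamma,\qquad z=\alpha+(a+1)(\beta+\gamma). \tag{2}$$

Fix $c_N$ and $c_S$. The numbers (1) form a matrix $T_D$ whose rows and columns are indexed by the permitted colours $c_W$ and $c_E$. Write $J$ for the all-ones matrix.

- If $c_N\ne c_S$, then $T_D=\alpha I+\gamma J$, of order $a$. It acts as $x$ on vectors with sum zero and as $y$ on constant vectors.
- If $c_N=c_S$, then $T_D=\alpha I+(\beta+\gamma)J$, of order $a+1$. It acts as $x$ on vectors with sum zero and as $z$ on constant vectors.

Statements (a) and (b) are polynomial identities, so it suffices to prove them for integers $q\ge4$.

(a) Summing over the colour of the middle vertex of the glued path gives $T_{DD'}=T_DT_{D'}$. Counting colourings of a path gives $T_{F_k}=(J-I)^k$.

(b) The colourings of $\widehat D$ are counted by the off-diagonal entries of $T_D$, summed over all $c_N,c_S$. Hence
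$$\chi_{\widehat D}(q)=q(q-1)\,ab\,\gamma+q\,(a+1)a\,(\beta+\gamma)=q\big[(q-1)b\,(y-x)+a\,(z-x)\big].$$
Finally, $(q-1)b+a=q^2-3q+1$.

(c) Let $D$ have $p$ inner vertices. Every inner edge has an inner endpoint, so $\nu(A)<p$ unless $A$ is empty. Thus $\gamma$ has degree $p$, while $\alpha$ and $\beta$ have smaller degree. So $\deg x<p$ and $\deg z=p+1$.

(d) Rotation exchanges $\alpha$ and $\beta$ and fixes $\gamma$. Therefore
$$\lambda(\rho D)=\beta\,(1,1,1)+\big(0,\ a\gamma,\ (a+1)(\alpha+\gamma)\big).$$
Now substitute $\alpha=x$, $\gamma=(y-x)/a$ and $\beta=(z-x)/(a+1)-\gamma$, which follow from (2). ∎

## 3. A tile whose first coordinate dominates

For $3<q<4$, the only negative coefficient in Lemma 3(b) is that of $x$. In a fan, $z$ dominates. We now make $x$ dominate.

**Lemma 4.** *Let $q\in(3,4)$ with $q\ne B_{10}$. Then some tile satisfies, at $q$,*
$$|x|>\max(|y|,|z|). \tag{3}$$

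*Proof.* We have $0<b<1<a$ and $\kappa>0$. Moreover
$$\kappa-1=\frac{ab-1}{a}=\frac{q^2-5q+5}{a}\ne0,$$
because $B_{10}$ is the only root of $q^2-5q+5$ in $(3,4)$.

Let $K\subseteq\mathbb R^3$ be the topological closure of the set of all real multiples of triples of tiles, evaluated at $q$. By Lemma 3 and continuity, $K$ is closed under scaling, under products and under $R$. Condition (3) is open and invariant under nonzero scaling. So it suffices to find a point of $K$ that satisfies (3).

**Step 1: $X(s)=(1,e^s,e^{-\kappa s})$ lies in $K$ for every real $s$.**

By Lemma 3(a) and (d),
$$\lambda(\rho F_k)=\beta_k\,(1,1,1)+(-1)^{k+1}(0,1,-\kappa)+b^k\Big(0,1,\frac{a+1}{a}\Big),$$
where $\beta_k=a^k/(a+1)+O(1)$ as $k\to\infty$. For large $k$, put $\delta_k=(-1)^{k+1}/\beta_k$. These numbers alternate in sign and tend to $0$. Dividing by $\beta_k$, we see that $K$ contains
$$P_k=\big(1,\ \ 1+\delta_k+O(b^k|\delta_k|),\ \ 1-\kappa\delta_k+O(b^k|\delta_k|)\big). \tag{4}$$

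Given $s\ne0$, let $k\to\infty$ through the parity for which $s/\delta_k>0$, and put $n_k=\lceil s/\delta_k\rceil$. Then $n_k\delta_k\to s$ and $b^k\to0$, so $P_k^{\,n_k}\to X(s)$. Also $P_k\to X(0)$.

**Step 2: some point of $K$ satisfies**
$$|y|^\kappa\,|z|<|x|^{\kappa+1}. \tag{5}$$

Suppose first that $\kappa<1$. Then $ab<1$, so $b^k=o(|\delta_k|)$ and the error terms in (4) are $o(\delta_k^2)$. The point $P_k=(1,y,z)$ therefore has
$$\kappa\log y+\log z=-\tfrac12(\kappa+\kappa^2)\,\delta_k^2+o(\delta_k^2).$$
This is negative for large $k$, which gives (5).

Suppose instead that $\kappa>1$. Lemma 3(d) gives $R(1,1,1)=(0,0,a+1)$ and $R(0,1,-\kappa)=(-1,0,1/a)$. So, as $s\downarrow0$,
$$RX(s)=(0,0,a+1)+s\,(-1,0,1/a)+O(s^2).$$
At this point of $K$, the left side of (5) is $O(s^{2\kappa})$, and the right side is asymptotic to $s^{\kappa+1}$. Since $2\kappa>\kappa+1$, inequality (5) holds for small $s>0$.

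**Step 3: balancing.**

The point found in Step 2 has $x\ne0$. Scale it to $(1,y,z)$, so that $|y|^\kappa|z|<1$. We can then choose $s$ with
$$|z|^{1/\kappa}<e^s<1/|y|,$$
reading $1/0$ as $\infty$. The point $(1,y,z)\,X(s)=(1,\,ye^s,\,ze^{-\kappa s})$ lies in $K$ and satisfies (3). ∎

## 4. Proofs of the theorems

**Proof of Theorem 2.** For part 2, take the tile $D$ of Lemma 4. By Lemma 3(a) and (b), the closure $G$ of $D^{2j}$ satisfies
$$\chi_G(q)/q=-(q^2-3q+1)\,x^{2j}+(q-1)b\,y^{2j}+a\,z^{2j}.$$
Since $q^2-3q+1>0$ for $q>3$, inequality (3) makes this negative for large $j$.

For part 1, let $U\subseteq(3,4)$ be a nonempty open interval. Apply Lemma 4 at a point of $U$ other than $B_{10}$. Fix the resulting tile $D$, and regard its triple $(x,y,z)$ as a function of $q$. Inequality (3) persists near the chosen point, and $z$ has finitely many zeros. So, after replacing $U$ by a smaller open interval, we may assume that
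$$|x|>\max(|y|,|z|)\quad\text{and}\quad z\ne0\qquad\text{throughout }U.$$

Define a positive function $h$ on $U$ by
$$h(q)=\frac{\log|x(q)/z(q)|}{\log(q-2)} .$$
This function is not constant. If it were equal to a constant $c>0$, then $x^2=(q-2)^{2c}z^2$ would hold on $U$. Both sides are real analytic on $(2,\infty)$, so the identity would hold there too. Letting $q\to\infty$ would contradict $\deg x<\deg z$.

Hence there are $q_1,q_2\in U$ and positive integers $m,n$ such that
$$h(q_1)<\frac mn<h(q_2).$$
Let $G_j$ be the closure of the tile $D^{2nj}F_{2mj}$. Since $|z/x|=a^{-h(q)}$, Lemma 3(a) and (b) give, for $q\in U$,
$$\frac{\chi_{G_j}(q)}{q\,x^{2nj}}=-(q^2-3q+1)+(q-1)\,b^{2mj+1}\Big(\frac yx\Big)^{2nj}+a^{\,1+2j(m-nh(q))}.$$

Let $j\to\infty$. The first term is negative and does not depend on $j$. The second tends to $0$, because $0<b<1$ and $|y|<|x|$. The third tends to $+\infty$ at $q_1$ and to $0$ at $q_2$, because $a>1$. So for large $j$,
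$$\chi_{G_j}(q_1)>0>\chi_{G_j}(q_2).$$
The triangulation $G_j$ therefore has a chromatic root between $q_1$ and $q_2$, and this root lies in $U$. ∎

**Proof of Theorem 1.** For $\ell\ge7$ we have $3<B_\ell<4$. Apply Theorem 2(1) to the interval $(B_\ell,\ \min(B_\ell+\varepsilon,4))$.

For $\ell=5$, let $H_j$ be the closure of $F_{2j-1}$, where $j\ge2$. This is the bipyramid over a $2j$-cycle. By Lemma 3,
$$\chi_{H_j}(q)/q=(q^2-3q+1)+(q-1)(q-3)^{2j}+(q-2)^{2j}.$$
Since $B_5$ is the larger root of $q^2-3q+1$, this expression is positive at $B_5$. Fix $q_0$ with $\max(2,B_5-\varepsilon)<q_0<B_5$. At $q_0$ the expression tends to $q_0^2-3q_0+1<0$ as $j\to\infty$. So for large $j$ it has a root in $(q_0,B_5)$. ∎

## 5. Remarks

These remarks are not needed for the proofs.

**An example.** Lemma 3 gives $\lambda(\rho F_3)=(2b,\ b^3+2b+1,\ b^2(b+1))$. So the tile $D=F_2\cdot\rho F_3$ has
$$\lambda(D)=\big(2b,\ \ b^2(b^3+2b+1),\ \ b^2(b+1)^3\big).$$
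Its closure has eight vertices and chromatic polynomial
$$q(q-1)(q-2)(q-3)(b^4+4b^2-b-1).$$
This one tile satisfies (3) for all $3<q\le3.54$, a range that contains $B_7$, $B_8$ and $B_9$. For instance, $\lambda(D)=(1,\tfrac{17}{32},\tfrac{27}{32})$ at $q=\tfrac72$.

**Comparison with [4].** The construction in [4] produces, for each noninteger $B_\ell$, a single periodic family of graphs whose roots converge to $B_\ell$. That feature is not part of the statement of Theorem 1. In our proof for $\ell\ge7$, the family depends on $\varepsilon$ as well as on $\ell$.
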